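\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Poi}{\operatorname{Poi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson Operators and Boundary Data of Negative Regularity]{A Short Proof of the Estimates for Poisson Operators with Boundary Data of Negative Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hummel's norm bounds and $\mathcal R$-bounds for the Poisson operators of parameter-elliptic boundary value problems on the half space, with vector-valued boundary data of arbitrary real smoothness. A Fourier series on each dyadic frequency block replaces the calculus of $\mathcal R$-bounded symbols and the operator-valued Mikhlin theorems. All three parts of the theorem follow from one inequality. The proof uses neither the UMD property nor property $(\alpha)$, and it gives the $\mathcal R$-bound without loss whenever the boundary space has cotype $p$, the integrability exponent in normal direction.
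\end{abstract}

\maketitle

\section{Introduction}

Boundary noise and dynamic boundary conditions lead to boundary data which lie outside the classical trace spaces. Over the last years, such data have been treated by means of power weights \cite{HL} and of spaces with different smoothness in normal and tangential directions \cite{DLS,DPRS,Hu}. The model problem is
\begin{align}\label{Eq:BVP}
\begin{aligned}
\lambda u-A(D)u&=0\quad\;\text{in }\R^n_+,\\
B_j(D)u&=g_j\quad\text{on }\R^{n-1}\quad(j=1,\ldots,m),
\end{aligned}
\end{align}
for a homogeneous parameter-elliptic system with constant, operator-valued coefficients. The contribution of $g_j$ to the solution is given by a Poisson operator $\Poi_j(\lambda)$. The main theorem of Hummel \cite[Theorem 4.16]{Hu} states that
\[
\Poi_j(\lambda)\colon \A^s\to W^k_p(\R_+,x^r;\A^t)\qquad\text{if }\quad r-p[t+k-m_j-s]_+>-1.
\]
Here $\A^\bullet$ is a weighted vector-valued scale of function spaces on the boundary and $m_j$ is the order of $B_j$. The theorem has three parts. The first bounds the norm by a power of $|\lambda|$. The second is an $\mathcal R$-bound with an arbitrarily small loss in this power. The third removes the loss under a cotype condition.

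We reprove all three parts in Theorem~\ref{Thm:Main}, in two steps. First, we restrict $\lambda$ to a dyadic annulus and cut the symbol into dyadic pieces in the tangential frequency. By homogeneity, each piece is a dilate of a smooth function on a fixed cube, and we expand this function in a Fourier series. In every term of the series, $\lambda$ occurs only in a scalar factor of modulus one, and the frequency only in a scalar bump function. This gives $\mathcal R$-bounds on each annulus. Second, the contribution of the annulus $|\lambda|\eqsim R^{2m}$ is concentrated at distance $1/R$ from the boundary. Different annuli therefore add up in $\ell^p$, and cotype $p$ controls such a sum by its very definition.

The sections are arranged as follows:
\begin{itemize}
\item Section~\ref{Sec:Prelim} fixes the function spaces and states the results that we quote.
\item Section~\ref{Sec:Mult} estimates dilated scalar bump functions as multipliers from $\A^s$ to $\A^t$.
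\item Section~\ref{Sec:Poisson} constructs the Poisson operators and carries out the two steps.
\end{itemize}

\subsection*{Comparison to Other Works}
The proof in \cite{Hu} introduces parameter-dependent H\"ormander classes of $\mathcal R$-bounded symbols. It places the Poisson symbol in these classes by several inductions on derivatives, and then applies operator-valued Mikhlin theorems in a uniform and an $\mathcal R$-bounded form. In the Bessel potential scale, the latter requires a UMD space with Pisier's property $(\alpha)$, see \cite[Proposition 3.6]{Hu}. The three parts are proved separately, the third by the contraction principle with function coefficients of Hyt\"onen and Veraar \cite[Lemma 3.1]{HV}. None of these tools is used below. From harmonic analysis we only need the two consequences of maximal inequalities in Proposition~\ref{Prop:Maximal}.

The closest later work that we know of is by Denk, Lindemulder and Seiler \cite{DLS}. They prove $\mathcal R$-bounds for wider classes of scalar Poisson operators, and leave the Banach space valued case aside. Their tools include a symbol-kernel calculus, the $\mathcal R$-bounded Mikhlin theorem and interpolation of random sequence spaces. For uniform estimates in other scales we refer to \cite{DPRS,GK,HL}.

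The individual devices in our argument are known. Lemma~\ref{Lem:ODE} is the classical analysis of the half-line problem, as in \cite[Section 6]{DHP}, which is also the starting point of \cite{Hu}. Separating variables by Fourier series on dyadic blocks goes back to Coifman and Meyer \cite{CM}. Denk and Krainer \cite[Proposition 2.13, Corollary 2.14]{DK} obtain $\mathcal R$-bounds from expansions with bounded scalar coefficients, and Kalton and Weis \cite{KW} reduce $\mathcal R$-bounds in sectors to geometric sequences of parameters. Our contribution is to combine these devices into the inequality \eqref{Eq:Key}, which contains the whole theorem.

\subsection*{Notations and Assumptions}
We write $a_+=[a]_+=\max\{a,0\}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $D=-i\partial$ and $\Sigma_\phi=\{z\in\C\setminus\{0\}:|\arg z|<\phi\}$. The normal variable is called $x\in\R_+=(0,\infty)$. The tangential frequency is $\xi'\in\R^{n-1}$, and $\psi(D')$ is the Fourier multiplier on $\R^{n-1}$ with symbol $\psi$. Smoothness in a complex variable refers to $\C=\R^2$. Let $E$ be a complex Banach space and
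\[
A(D)=\sum_{|\alpha|=2m}a_\alpha D^\alpha,\qquad B_j(D)=\sum_{|\alpha|=m_j}b^j_\alpha D^\alpha\quad(j=1,\ldots,m),
\]
with $0\le m_j<2m$ and $a_\alpha,b_\alpha^j\in\mathcal B(E)$. Fix $0<\phi<\phi'\le\pi$ and put
\[
Z=\big(\R^{n-1}\times(\Sigma_{\phi'}\cup\{0\})\big)\setminus\{(0,0)\}.
\]

\begin{assumption}[Ellipticity and Lopatinskii--Shapiro condition]\label{Ass:ELS}\leavevmode
\begin{enumerate}[(a)]
\item For $\xi\in\R^n\setminus\{0\}$, the spectrum of $A(\xi)$ does not meet $\Sigma_{\phi'}\cup\{0\}$.
\item For $(\xi',\lambda)\in Z$ and $g\in E^m$, exactly one solution of
\begin{equation}\label{Eq:ODE}
\lambda v-A(\xi',D_x)v=0\ \text{ on }\R_+,\qquad B_j(\xi',D_x)v(0)=g_j\quad(j=1,\ldots,m)
\end{equation}
tends to $0$ as $x\to\infty$.
\end{enumerate}
\end{assumption}

\begin{remark}
These are the conditions of \cite{DHP}, on which the solution formula in \cite{Hu} rests. In \cite[Assumption 1.1]{Hu} the inclusion expressing (a) is misprinted, and the point $\lambda=0$ is left implicit. It cannot be dropped. For $n=2$, $A=\Delta$ and $B_1=D_1+iD_2$, condition (b) holds for $\lambda\ne0$ with $v(x)=-\lambda^{-1}(\xi_1+\omega)e^{-\omega x}g$, where $\omega=(\lambda+\xi_1^2)^{1/2}$. But $\|v\|_{L_2(\R_+)}\to\infty$ as $\xi_1\to+\infty$, so the solution operator is not bounded from $L_2(\R)$ to $L_2(\R^2_+)$.
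\end{remark}

\begin{assumption}\label{Ass:Spaces}
The scale $\A^s=\A^s(\R^{n-1},w;E)$, $s\in\R$, is one of the following:
\begin{enumerate}[(a)]
\item the Bessel potential scale $H^s_{p_0}$, with $p_0\in(1,\infty)$ and $w$ in the Muckenhoupt class $A_{p_0}$;
\item the Besov scale $B^s_{p_0,q_0}$ or the Triebel--Lizorkin scale $F^s_{p_0,q_0}$, with $p_0\in[1,\infty)$, $q_0\in[1,\infty]$ and $w\in A_\infty$;
\item one of the dual scales $(B^{-s}_{p_0',q_0'}(\R^{n-1},w';E'))'$ and $(F^{-s}_{p_0',q_0'}(\R^{n-1},w';E'))'$, with $p_0,q_0\in(1,\infty)$, $w'=w^{-1/(p_0-1)}\in A_\infty$ and $E$ reflexive.
\end{enumerate}
\end{assumption}

These are the scales of \cite[Assumption 1.2]{Hu}, except that $E$ need not be a UMD space in (a) and (c). We write $\A^s(E^{2m})$ for the $E^{2m}$-valued version. If $n=1$, then $\A^s=E$ and all tangential cut-offs below are omitted. Both assumptions are in force throughout.

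\section{Preliminaries}\label{Sec:Prelim}

\subsection{Cotype and \texorpdfstring{$\mathcal R$}{R}-bounded Operator Families}
Fix $p\in[1,\infty)$ and a sequence $(\varepsilon_\mu)$ of independent random signs on a probability space $\Omega$. Let $X,Y$ be Banach spaces. The $\mathcal R$-bound $\mathcal R(\mathcal T)$ of $\mathcal T\subset\mathcal B(X,Y)$ is the least constant $C$ such that
\[
\Big\|\sum_\mu\varepsilon_\mu T_\mu f_\mu\Big\|_{L_p(\Omega;Y)}\le C\Big\|\sum_\mu\varepsilon_\mu f_\mu\Big\|_{L_p(\Omega;X)}
\]
for all finite families $T_\mu\in\mathcal T$, $f_\mu\in X$. Its finiteness does not depend on $p$. Kahane's contraction principle \cite[Theorem 6.1.13]{HNVW} says that multiplications by complex numbers of modulus at most $1$ form a family with $\mathcal R$-bound at most $2$. By the triangle inequality it follows that
\begin{equation}\label{Eq:Series}
\mathcal R\Big\{\sum_\iota c_\iota T_\iota:\ |c_\iota|\le1\Big\}\le2\sum_\iota\|T_\iota\|
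\end{equation}
for every absolutely summable family $(T_\iota)$ in $\mathcal B(X,Y)$.

The space $X$ has cotype $q\in[2,\infty)$ if $(\sum_\mu\|f_\mu\|^q)^{1/q}\lesssim\|\sum_\mu\varepsilon_\mu f_\mu\|_{L_q(\Omega;X)}$ for all finite families in $X$. It then has every larger cotype as well.

\subsection{Weighted Function Spaces}
Choose a smooth function $\varphi_0$ on $\R^{n-1}$ which is $1$ for $|\xi'|\le1$ and $0$ for $|\xi'|\ge3/2$. For $h\ge1$ let $\varphi_h=\varphi_0(2^{-h}\cdot)-\varphi_0(2^{1-h}\cdot)$, so that $\sum_{h\ge0}\varphi_h=1$. The rescaled functions $\tilde\varphi_h=\varphi_h(2^h\cdot)$ are the same for all $h\ge1$, and these are supported in $\{1/2\le|\xi'|\le3/2\}$. The spaces $H^s_{p_0}$, $B^s_{p_0,q_0}$ and $F^s_{p_0,q_0}$ consist of the $E$-valued tempered distributions for which, respectively,
\begin{gather*}
\|\langle D'\rangle^sf\|_{L_{p_0}(w;E)},\qquad
\|(2^{hs}\varphi_h(D')f)_h\|_{\ell^{q_0}(L_{p_0}(w;E))},\\
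\|(2^{hs}\varphi_h(D')f)_h\|_{L_{p_0}(w;\ell^{q_0}(E))}
\end{gather*}
is finite. The dual scales also consist of tempered distributions, since Schwartz functions are dense in their preduals \cite[Section 3]{MV}. In every scale, $T\in\mathcal B(E,E^{2m})$ acts pointwise from $\A^s$ to $\A^s(E^{2m})$ with norm $\lesssim\|T\|$.

The space $W^k_p(\R_+,x^r;X)$ consists of the functions whose derivatives of order at most $k$ on the open half-line belong to $L_p(\R_+,x^r\,dx;X)$.

Let $\mathcal D$ be the set of smooth scalar functions supported in $\{|\xi'|\le3\}$. We quote two facts, which hold for every Banach space $E$.

\begin{proposition}\label{Prop:Maximal}\leavevmode
\begin{enumerate}[(a)]
\item If $p_0\in(1,\infty)$ and $w\in A_{p_0}$, then $\|\psi(D'/L)\|_{\mathcal B(L_{p_0}(w;E))}\le C\|\psi\|_{C^n}$ for all $\psi\in\mathcal D$ and $L>0$.
\item Let $p_0\in[1,\infty)$, $q_0\in[1,\infty]$ and $w\in A_\infty$. Let $X$ be $L_{p_0}(w;\ell^{q_0}(E))$ or $\ell^{q_0}(L_{p_0}(w;E))$. There are $N$ and $C$ such that
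\[
\|(\psi_h(2^{-h}D')f_h)_h\|_X\le C\sup_h\|\psi_h\|_{C^N}\,\|(f_h)_h\|_X
\]
whenever $\psi_h\in\mathcal D$ and $f_h$ has Fourier support in $\{|\xi'|\le2^{h+1}\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (a), the kernel of $\psi(D')$ is bounded by $C\|\psi\|_{C^n}\langle\cdot\rangle^{-n}$, which is integrable on $\R^{n-1}$. Hence the Hardy--Littlewood maximal theorem applies, see \cite[Lemma 2.3]{MV}. Part (b) is a special case of \cite[Proposition 2.4]{MV}. For the second choice of $X$ it is applied to one entry at a time.
\end{proof}

\section{Multipliers in Tangential Direction}\label{Sec:Mult}

The following inequality of Bernstein type is the only place where the type of the scale matters.

\begin{lemma}\label{Lem:Bernstein}
Let $s,t\in\R$, $\tau=t-s$ and $L_0>0$. There are $N$ and $C$ such that
\[
\|\psi(D'/L)\|_{\mathcal B(\A^s,\A^t)}\le CL^{\tau_+}\|\psi\|_{C^N}\qquad(\psi\in\mathcal D,\ L\ge L_0).
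\]
If $\psi$ vanishes for $|\xi'|\le1/4$, then $L^{\tau_+}$ can be replaced by $L^\tau$.
\end{lemma}
\begin{proof}
Let $J$ be the set of $h\ge0$ with $\varphi_h\,\psi(\cdot/L)\ne0$. For $h\in J$ we have $2^h\lesssim L$, and hence $\|\psi(2^h\cdot/L)\|_{C^N}\lesssim\|\psi\|_{C^N}$. If $\psi$ vanishes for $|\xi'|\le1/4$, then even $2^h\eqsim L$ for $h\in J$. Thus $\max_{h\in J}2^{h\tau}$ is bounded by a constant times the asserted power of $L$. For $\tau\ne0$, so is the geometric sum $\sum_{h\in J}2^{h\tau}$.

In the Besov and Triebel--Lizorkin scales, apply Proposition~\ref{Prop:Maximal}(b) to
\[
f_h=2^{hs}\varphi_h(D')f,\qquad\psi_h=\mathbf 1_J(h)\,2^{h\tau}\psi(2^h\cdot/L)\,\varphi_0(\cdot/2).
\]
Since $\psi_h(2^{-h}D')f_h=2^{ht}\varphi_h(D')\psi(D'/L)f$, this gives the claim. The dual scales follow by transposition, which leaves $\tau$ unchanged.

In the Bessel potential scale we have to bound $\langle D'\rangle^\tau\psi(D'/L)$ on $L_{p_0}(w;E)$. For $\tau=0$ this is Proposition~\ref{Prop:Maximal}(a). For $\tau\neq0$, write the operator as $\sum_{h\in J}\psi_h(2^{-h}D')$ with $\psi_h=\langle2^h\cdot\rangle^\tau\psi(2^h\cdot/L)\tilde\varphi_h$. Then $\|\psi_h\|_{C^n}\lesssim2^{h\tau}\|\psi\|_{C^n}$, and we apply Proposition~\ref{Prop:Maximal}(a) to each term.
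\end{proof}

\section{Estimates for Poisson Operators}\label{Sec:Poisson}

Fix $j$. For $(\xi',\lambda)\in Z$, let $K(\xi',\lambda,x)g_j$ be the decaying solution of \eqref{Eq:ODE} with data $(0,\ldots,g_j,\ldots,0)$. Uniqueness and the homogeneity of $A,B_1,\ldots,B_m$ give
\begin{equation}\label{Eq:Scaling}
K(L\xi',L^{2m}\lambda,x)=L^{-m_j}K(\xi',\lambda,Lx)\qquad(L>0).
\end{equation}
It is therefore enough to estimate $K$ on compact sets of parameters. We include the classical argument for completeness.

\begin{lemma}\label{Lem:ODE}
The function $K\colon\R^{n-1}\times\Sigma_{\phi'}\times[0,\infty)\to\mathcal B(E)$ is smooth. For each compact $Z_0\subset Z$ there is a $c>0$ such that, for all $\alpha$ and $l$,
\[
\|\partial^\alpha_{\xi',\lambda}\partial_x^lK(\xi',\lambda,x)\|\le C_{\alpha,l}\,e^{-cx}\qquad((\xi',\lambda)\in Z_0,\ \lambda\ne0,\ x\ge0).
\]
\end{lemma}
\begin{proof}
Write $\omega=(\xi',\lambda)$ and $V=(v,D_xv,\ldots,D_x^{2m-1}v)$. As $A(0,\ldots,0,1)$ is invertible, \eqref{Eq:ODE} takes the form
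\[
D_xV=A_0(\omega)V,\qquad B(\omega)V(0)=g,
\]
where the companion matrix $A_0$ and the boundary matrix $B$ are polynomials in $\omega$. Elimination shows that $\xi_n-A_0(\omega)$ is invertible whenever $\lambda-A(\xi',\xi_n)$ is. So for fixed $\omega_0\in Z$, the operator $A_0(\omega_0)$ has no real spectrum. Choose $c>0$ and a contour $\Gamma\subset\{\operatorname{Im}\xi_n\ge c\}$ around the part of its spectrum in the upper half-plane. For $\omega\in\C^n$ near $\omega_0$ put
\[
U(\omega,x)=\frac1{2\pi i}\int_\Gamma e^{ix\xi_n}(\xi_n-A_0(\omega))^{-1}\,d\xi_n.
\]
Then $D_xU=A_0U$, and $P=U(\omega_0,0)$ is the Riesz projection.

At $\omega_0$, a solution $v$ decays if and only if $V(0)\in PE^{2m}$. Sufficiency is clear. Conversely, let $v(x)\to0$. On intervals of length one we have $\|v^{(l)}\|_\infty\le\delta\|v^{(2m)}\|_\infty+C_\delta\|v\|_\infty$ for $l<2m$ and $\delta>0$. Together with the equation this gives $V(x)\to0$. Since $e^{-ixA_0}(1-P)$ is bounded for $x\geq0$, we obtain $(1-P)V(0)=e^{-ixA_0}(1-P)V(x)\to0$.

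Assumption~\ref{Ass:ELS}(b) now says that $B(\omega_0)\colon PE^{2m}\to E^m$ is bijective. Let $M_0$ be its inverse. The operator $B(\omega)U(\omega,0)M_0$ is the identity at $\omega_0$, so it is invertible nearby, and
\[
V(x)=U(\omega,x)M_0\big(B(\omega)U(\omega,0)M_0\big)^{-1}g
\]
is a decaying solution with data $g$. By uniqueness, its first component gives $K$ for $\omega\in Z$ near $\omega_0$. The formula is holomorphic in $\omega$, and each of its derivatives is $O(e^{-cx})$ uniformly near $\omega_0$. Finitely many such neighbourhoods cover $Z_0$.
\end{proof}

For $\lambda\in\Sigma_\phi$ and $x>0$, let $\Poi_j(\lambda,x)$ be the tangential Fourier multiplier with symbol
\[
\mathbf K(\xi',\lambda,x)=\big(\rho^{-b}D_x^bK(\xi',\lambda,x)\big)_{b=0}^{2m-1}\in\mathcal B(E,E^{2m}),\qquad\rho=(1+|\xi'|^2+|\lambda|^{1/m})^{1/2}.
\]
By \eqref{Eq:Scaling} and Lemma~\ref{Lem:ODE}, this is a Schwartz function of $\xi'$, so the multiplier acts on all tempered distributions. The Poisson operator is $\Poi_j(\lambda)f=[x\mapsto\Poi_j(\lambda,x)f]$. Taking $L=\rho$ in \eqref{Eq:Scaling} shows that it is the $E^{2m}$-valued operator of \cite[Section 4]{Hu}. Its first component is the solution operator of \eqref{Eq:BVP} for the datum $g_j$.

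We now carry out the first step, on the annular sectors
\[
\Lambda(R)=\{\lambda\in\Sigma_\phi:R^{2m}\le|\lambda|<2R^{2m}\}.
\]

\begin{proposition}\label{Prop:Annulus}
Let $s,t\in\R$, $k\in\N_0$ and $R_0>0$, and put $\tau=t-s$, $d=k-m_j$. The function $x\mapsto\Poi_j(\lambda,x)$ is smooth on $\R_+$ with values in $\mathcal B(\A^s,\A^t(E^{2m}))$. There are $C,c>0$ such that, in this space,
\[
\mathcal R\{\partial_x^l\Poi_j(\lambda,x):\lambda\in\Lambda(R)\}\le CR^{d+\tau_+}\sum_{h=0}^\infty2^{h(d+\tau)}e^{-c2^hRx}
\]
for all $R\ge R_0$, $x>0$ and $l\le k$.
\end{proposition}
\begin{proof}
\emph{Rescaling.} Choose $\eta\in C_c^\infty(\Sigma_{\phi'})$ which equals $1$ on $\Lambda(1)$ and is supported in $\{1/2\le|z|\le3\}$. For $h\ge0$ put $L_h=2^hR$ and
\[
G_h(\zeta,z,y)=\tilde\varphi_h(\zeta)\eta(z)\Big(\big(L_h^{-2}+|\zeta|^2+4^{-h}|z|^{1/m}\big)^{-b/2}D_y^bK(\zeta,2^{-2mh}z,y)\Big)_{b=0}^{2m-1}.
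\]
By \eqref{Eq:Scaling} with $L=L_h$, we have for $\lambda\in\Lambda(R)$
\begin{equation}\label{Eq:Dyadic}
\mathbf K(\xi',\lambda,x)=\sum_{h\ge0}\varphi_h(\xi'/R)\mathbf K(\xi',\lambda,x)=\sum_{h\ge0}L_h^{-m_j}G_h(\xi'/L_h,\lambda/R^{2m},L_hx).
\end{equation}
On the support of $\tilde\varphi_h(\zeta)\eta(z)$ we have $|z|\ge1/2$, and also $|\zeta|\ge1/2$ if $h\ge1$. Thus the points $(\zeta,2^{-2mh}z)$ stay in one compact subset of $Z$. Moreover, $L_h^{-2}+|\zeta|^2+4^{-h}|z|^{1/m}$ is at least $1/4$ there, and its derivatives are bounded uniformly in $h$ and $R$. Lemma~\ref{Lem:ODE} therefore gives
\[
\|\partial_{\zeta,z}^\alpha\partial_y^lG_h(\zeta,z,y)\|\le C_{\alpha,l}\,e^{-cy},
\]
with constants independent of $h$ and $R$.

\emph{Separation of variables.} As a function of $(\zeta,z)\in\R^{n-1}\times\R^2$, $G_h$ is supported in the interior of the cube $[-\pi,\pi]^{n+1}$. Let $\widehat G_{h,\gamma}(y)\in\mathcal B(E,E^{2m})$ be its Fourier coefficients on this cube, where $\gamma=(\gamma',\gamma'')\in\Z^{n-1}\times\Z^2$. Integration by parts yields, for all $l$ and $N'$,
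\begin{equation}\label{Eq:Coefficients}
\|\partial_y^l\widehat G_{h,\gamma}(y)\|\le C_{l,N'}\langle\gamma\rangle^{-N'}e^{-cy}.
\end{equation}
Choose $\chi_h\in\mathcal D$ equal to $1$ on $\supp\tilde\varphi_h$. For all $h\ge1$ we take the same function, vanishing for $|\zeta|\le1/4$. Put $\chi_{h,\gamma}(\zeta)=\chi_h(\zeta)e^{i\gamma'\cdot\zeta}$. Multiplying the Fourier series by $\chi_h$, we get
\[
G_h(\zeta,z,y)=\sum_\gamma e^{i\gamma''\cdot z}\,\widehat G_{h,\gamma}(y)\,\chi_{h,\gamma}(\zeta)\qquad(\zeta\in\R^{n-1},\ z\in\Lambda(1)),
\]
where $\gamma''\cdot z$ is the real scalar product. Insert this into \eqref{Eq:Dyadic}. For $x>0$, the resulting series converges in the Schwartz space by \eqref{Eq:Coefficients}. Hence
\begin{equation}\label{Eq:Expansion}
\begin{aligned}
\Poi_j(\lambda,x)&=\sum_{h,\gamma}e^{i\gamma''\cdot\lambda/R^{2m}}\,T_{h,\gamma}(x)\qquad(\lambda\in\Lambda(R)),\\
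T_{h,\gamma}(x)&=L_h^{-m_j}\,\widehat G_{h,\gamma}(L_hx)\,\chi_{h,\gamma}(D'/L_h).
\end{aligned}
\end{equation}
The operators $T_{h,\gamma}(x)$ do not depend on $\lambda$.

\emph{Summation.} By Lemma~\ref{Lem:Bernstein}, the norm of $\chi_{h,\gamma}(D'/L_h)\colon\A^s\to\A^t$ is $\lesssim\langle\gamma\rangle^NR^{\tau_+}$ for $h=0$ and $\lesssim\langle\gamma\rangle^NL_h^\tau$ for $h\ge1$. Since $R\ge R_0$, it is $\lesssim\langle\gamma\rangle^NR^{\tau_+}2^{h\tau}$ in both cases. Likewise, $L_h^{l-m_j}\lesssim L_h^d$ for $l\le k$. Taking $N'=N+n+2$ in \eqref{Eq:Coefficients}, we obtain
\[
\|\partial_x^lT_{h,\gamma}(x)\|\lesssim\langle\gamma\rangle^{-n-2}R^{d+\tau_+}2^{h(d+\tau)}e^{-c2^hRx}.
\]
These bounds are summable over $h$ and $\gamma$, locally uniformly in $x>0$. So \eqref{Eq:Expansion} may be differentiated termwise in operator norm, and \eqref{Eq:Series} gives the assertion.
\end{proof}

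The second step is to add up the annuli.

\begin{theorem}[{cf.\ \cite[Theorem 4.16]{Hu}}]\label{Thm:Main}
Let $k\in\N_0$, $r,s,t\in\R$ and $p\in[1,\infty)$ satisfy $r-p[t+k-m_j-s]_+>-1$, and let $\sigma>0$. Put
\[
\kappa=\frac{1+r-p(k-m_j)-p[t-s]_+}{2mp},\qquad Y=W^k_p(\R_+,x^r;\A^t(E^{2m})).
\]
Then the following holds in $\mathcal B(\A^s,Y)$.
\begin{enumerate}[(a)]
\item There is a $C>0$ such that $\|\Poi_j(\lambda)\|\le C|\lambda|^{-\kappa}$ for all $\lambda\in\Sigma_\phi$ with $|\lambda|\ge\sigma$.
\item For every $\theta>0$, the set $\{|\lambda|^{\kappa-\theta}\Poi_j(\lambda):\lambda\in\Sigma_\phi,\ |\lambda|\ge\sigma\}$ is $\mathcal R$-bounded.
\item If $\A^s$ has cotype $p$, then $\{|\lambda|^{\kappa}\Poi_j(\lambda):\lambda\in\Sigma_\phi,\ |\lambda|\ge\sigma\}$ is $\mathcal R$-bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\tau=t-s$, $d=k-m_j$ and $\beta=(1+r)/p$. Then $2m\kappa=\beta-d-\tau_+$, and the hypothesis means that
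\[
\beta>0\quad\text{and}\quad\delta:=\beta-d-\tau>0.
\]
Put $R_\nu=(2^\nu\sigma)^{1/2m}$ for $\nu\in\N_0$. The sets $\Lambda(R_\nu)$ partition $\{\lambda\in\Sigma_\phi:|\lambda|\ge\sigma\}$. Given finitely many $\lambda_\mu$ in this set and $f_\mu\in\A^s$, let
\[
u=\sum_\mu\varepsilon_\mu|\lambda_\mu|^\kappa\Poi_j(\lambda_\mu)f_\mu,\qquad F_\nu=\sum_{\mu:\,\lambda_\mu\in\Lambda(R_\nu)}\varepsilon_\mu f_\mu,\qquad N_\nu=\|F_\nu\|_{L_p(\Omega;\A^s)}.
\]
We claim that
\begin{equation}\label{Eq:Key}
\|u\|_{L_p(\Omega;Y)}\lesssim\Big(\sum_\nu N_\nu^p\Big)^{1/p}.
\end{equation}

Put $H(y)=y^\beta e^{-cy}$ and $\Phi(x)=\sum_\nu H(R_\nu x)N_\nu$. On $\Lambda(R_\nu)$ we have $|\lambda|^\kappa\eqsim R_\nu^{\beta-d-\tau_+}$. Thus the contraction principle and Proposition~\ref{Prop:Annulus} give, for $l\le k$,
\[
x^\beta\|\partial_x^lu(x)\|_{L_p(\Omega;\A^t(E^{2m}))}\lesssim\sum_{\nu,h}(R_\nu x)^\beta\,2^{h(\beta-\delta)}e^{-c2^hR_\nu x}N_\nu=\sum_h2^{-h\delta}\,\Phi(2^hx).
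\]
Take norms in $L_p(\R_+,dx/x)$. The measure $dx/x$ is invariant under dilations, $x^{\beta p}\,dx/x=x^r\,dx$, and $\delta>0$. With Fubini's theorem we get $\|u\|_{L_p(\Omega;Y)}\lesssim\|\Phi\|_{L_p(dx/x)}$.

Next, $H(y)\lesssim\min\{y^\beta,y^{-1}\}$ with $\beta>0$, and $(R_\nu)$ is a geometric sequence. Hence $\sum_\nu H(R_\nu x)$ is bounded in $x$, and H\"older's inequality gives $\Phi(x)^p\lesssim\sum_\nu H(R_\nu x)N_\nu^p$. Since $\int_0^\infty H(R_\nu x)\,dx/x$ is finite and independent of $\nu$, this proves \eqref{Eq:Key}.

(a) This is \eqref{Eq:Key} for a single $\lambda$.

(b) Apply \eqref{Eq:Key} with $|\lambda_\mu|^{-\theta}f_\mu$ in place of $f_\mu$. By the contraction principle, the corresponding $N_\nu$ is at most $2(2^\nu\sigma)^{-\theta}\|\sum_\mu\varepsilon_\mu f_\mu\|_{L_p(\Omega;\A^s)}$, and these bounds are $p$-summable.

(c) Let $(\varepsilon'_\nu)$ be random signs on a second probability space $\Omega'$. The definition of cotype $p$, applied at each point of $\Omega$, gives
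\[
\sum_\nu N_\nu^p\lesssim\Big\|\sum_\nu\varepsilon'_\nu F_\nu\Big\|^p_{L_p(\Omega\times\Omega';\A^s)}=\Big\|\sum_\mu\varepsilon_\mu f_\mu\Big\|_{L_p(\Omega;\A^s)}^p.
\]
The equality holds because changing the signs of some $\varepsilon_\mu$ preserves their joint distribution. Now use \eqref{Eq:Key}.
\end{proof}

\begin{remark}
Theorem~\ref{Thm:Main} contains all of \cite[Theorem 4.16]{Hu}. Part (a) is the same statement, and part (b) there is the case $\theta=\epsilon/(2mp)$.

Part (c) there is stated under the hypotheses of \cite[Proposition 2.14]{Hu}. They require that $E$ has finite cotype $q_E$, and that $p\ge\max\{q_E,p_0\}$ in the Bessel potential scale or $p\ge\max\{q_E,p_0,q_0\}$ in the Besov and Triebel--Lizorkin scales. Equality is allowed only in special cases. These conditions imply that $\A^s$ has cotype $p$, and they do so in all cases of equality. Indeed, $\A^s$ is by definition isometric to a subspace of $L_{p_0}(w;E)$, $\ell^{q_0}(L_{p_0}(w;E))$ or $L_{p_0}(w;\ell^{q_0}(E))$, and $L_a(S;X)$ has cotype $\max\{a,q\}$ if $X$ has cotype $q$ \cite[Proposition 7.1.4]{HNVW}.

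The dual scales also have cotype $\max\{q_E,p_0,q_0\}$ if $E$ is a UMD space, as is assumed for them in \cite{Hu}. In this case $E'$ has type $q_E'$, so the predual has type $\min\{q_E',p_0',q_0'\}$, and the dual of a space of type $a$ has cotype $a'$ \cite[Sections 7.1 and 7.4]{HNVW}.

Some hypothesis in (c) is needed: by \cite[Proposition 4.13]{Hu}, its conclusion fails for the Dirichlet Laplacian when $p<2$.
\end{remark}

\end{document}
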